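\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{Antibound states and Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B36, 60G50, 05C63}
\keywords{Periodic Jacobi matrices, Green functions, virtually free groups}

\begin{document}

\begin{abstract}
Christiansen, Simon and Zinchenko conjectured that the Green functions of a periodic Jacobi matrix on a tree, continued beyond the top of the spectrum, have a pole at the Perron eigenvalue of the quotient graph. We prove that real analytic continuation always leads to this pole, and that its residue is the Euler characteristic times the Perron projection. The same formula holds on every connected graph with a free cocompact action of a nonabelian free group. An example shows that the continuation may have to leave the second sheet. As an application, the return probabilities of a symmetric, irreducible, finitely supported random walk on an infinite virtually free group determine the Euler characteristic of the group.
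\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected, locally finite graph. Suppose that a free group $F$ of rank $r\geq2$ acts on $X$, freely on the vertices and with $N<\infty$ vertex orbits. A \emph{periodic Jacobi matrix} on $X$ is a real, symmetric, $F$-invariant matrix $H$ whose off-diagonal entry $H(x,y)$ is positive if $x,y$ are adjacent and zero otherwise. Its \emph{Green functions} are
\[
 G(x,y)\ =\ \langle\delta_x,(z-H)^{-1}\delta_y\rangle .
\]
We write $\Sigma$ for the top of the spectrum of $H$ on $\ell^2(X)$, and $\sigma$ for the largest eigenvalue of $H$ on the $N$-dimensional space of $F$-invariant functions. Since $F$ is not amenable, $\Sigma<\sigma$ \cite{Ke,SS}. Thus the resolvent is regular at $\sigma$, which suggests a problem:
\begin{equation}\label{problem}
 \text{recover $\sigma$ from the analytic continuation of the Green functions.}
\end{equation}

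When $X$ is a tree, these are the operators studied by Avni, Breuer and Simon \cite{ABS}. The simplest is the adjacency operator of the $d$-regular tree, with $\Sigma=2\sqrt{d-1}$ and $\sigma=d$. Its Green function is parametrized by
\begin{equation}\label{regular}
 z=\frac1\alpha+(d-1)\alpha,\qquad G(x,x)=\frac{\alpha}{1-\alpha^2}.
\end{equation}
As $\alpha$ grows from $0$ to $1$, the energy $z$ falls from $+\infty$ to $\Sigma$, turns back onto a second sheet, and rises to $d$. There $G(x,x)$ has a pole with residue $1-d/2$. A real pole off the physical sheet is called an \emph{antibound state}. Christiansen, Simon and Zinchenko \cite{CSZ} estimated the gap $\sigma-\Sigma$ for periodic trees. On the evidence of solvable examples they conjectured, in our paraphrase, that $\sigma$ is always an antibound state: the Green functions should have a pole at $\sigma$ after continuation around $\Sigma$.

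The Green functions are known to be algebraic, by work of Aomoto \cite{Ao84,Ao91}, Lalley \cite{La}, and Avni, Breuer and Simon \cite{ABS}. For nearest neighbour walks on free products there are explicit functional equations \cite[Section 9]{Wo}, from which the pole can be read off. In the general case, positivity of the defining equations has been used to locate $\Sigma$ and to describe the singularity there \cite{GK,La}. We use it on the far side of $\Sigma$.

The conjecture needs some care, because there are usually more than two sheets, and a continuation to $\sigma$ may depend on the path. There is, however, a canonical path: stay on the real axis, keep all functions real, and turn back whenever a branch point forces it.

Theorem~\ref{main} proves the conjecture along this path, for every periodic Jacobi matrix on a tree. It also identifies the residue, and it solves \eqref{problem} for all graphs $X$ as above. Theorem~\ref{counter} shows that the path can turn more than once, and that going around the additional branch point can miss the pole. So the conjecture is true whenever the second sheet extends along $(\Sigma,\sigma)$, but the second sheet need not extend that far.

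The method is to follow a curve of positive solutions of a finite system of equations until it reaches infinity. The leading part of the system at infinity has only one positive solution, the Perron eigenvector. Pairing the equations with this solution gives one equal term for each vertex orbit of an auxiliary tree, and its negative for each edge orbit. This is the source of the Euler characteristic.

\section{Statement of main results}

We first fix notation. Let $D\subset X$ contain one vertex from each orbit. By the Perron--Frobenius theorem, $\sigma$ is a simple eigenvalue on invariant functions, and it is the only one with a positive eigenfunction. We call this eigenfunction $\psi$ and normalize it by $\sum_{x\in D}\psi(x)^2=1$. Put
\[
 \chi\ :=\ 1-r .
\]
This is the Euler characteristic of $F$, and also that of the graph $X/F$ when $X$ is a tree.

The expansions of $z$ and the $G(x,y)$ at infinity generate over $\RR$ a subfield of $\RR((1/z))$. It is a finite extension of $\RR(z)$, as we recall in Proposition~\ref{field}. Hence it is the field of real meromorphic functions on a compact Riemann surface $\calC$ with a real structure. The expansions define a real point $\infty_0\in\calC$ with local coordinate $1/z$. The real points of $\calC$ form disjoint circles. Let $\calO$ be the circle through $\infty_0$, oriented so that $z$ decreases from $+\infty$ on leaving $\infty_0$. Moving along $\calO$ is the real continuation described above. The circle begins with the \emph{physical arc}, which lies over $(\Sigma,\infty)$ and carries the entries of the resolvent. We say that $\calO$ \emph{turns} where $z$ has a local extremum. Such a point is a branch point of $\calC$.

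\begin{theorem}\label{main}
For every periodic Jacobi matrix there is a point $p\in\calO$ with the following properties, where $\ell\subset\calO$ is the open arc from $\infty_0$ to $p$.
\begin{enumerate}
\item[(a)] All Green functions are finite and positive on $\ell$. The arc $\ell$ contains the physical arc and turns at its end. On the rest of $\ell$ we have $\Sigma\leq z<\sigma$.
\item[(b)] We have $z(p)=\sigma$, and near $p$, for all $x,y\in X$,
\[
 G(x,y)\ =\ \frac{\chi\,\psi(x)\psi(y)}{z-\sigma}+O(1).
\]
\item[(c)] If $X$ is a tree, then $z-\sigma$ is a local coordinate at $p$. Thus the continued Green functions are meromorphic in $z$, with a simple pole at $\sigma$.
\end{enumerate}
\end{theorem}

No genericity is assumed. The residue of $\sum_{x\in D}G(x,x)$ is the integer $\chi$, whatever the entries of $H$ are. In example \eqref{regular} we have $\psi^2=1/N$ and $\chi=N(1-d/2)$, which gives the residue $1-d/2$ found there.

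We call the branch on which $\ell$ leaves its first turning point the \emph{second sheet}. If this branch continues analytically along $(\Sigma,\sigma)$, then by (a) and (b) it ends at $p$. The next theorem shows that this can fail, already on the $5$-regular tree.

\begin{theorem}\label{counter}
Take a graph with vertices $u,v$, two loops of weight $1$ at $u$, two loops of weight $3$ at $v$, and an edge $uv$ of weight $\varepsilon$. Give $u$ and $v$ the diagonal entries $7$ and $0$, and let $H$ be the lift to the universal cover. For all sufficiently small $\varepsilon>0$ we have $\Sigma<10.5$ and $\sigma>12$, and the following hold.
\begin{enumerate}
\item[(a)] The second turning point of $\ell$ satisfies $10.8<z<11.1$.
\item[(b)] There are two conjugate paths from $\Sigma$ to $\sigma$, which follow the real axis except for a detour above or below it inside the disc $|z-11|<1/4$, along which the Green functions on the second sheet continue to functions holomorphic at $\sigma$.
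\end{enumerate}
\end{theorem}

\begin{remark}
For graphs other than trees we do not decide whether $p$ can be a branch point. By Theorem~\ref{main}(b), branching could only affect the bounded term. We also do not treat nonsymmetric operators.\hfill$\diamond$
\end{remark}

\subsection{Outline}
Section~\ref{S:inverse} draws consequences for inverse spectral problems. Section~\ref{S:equations} sets up the equations and deduces Theorem~\ref{main} from a description of the end of the positive arc. That description is proved in Section~\ref{S:positive}. Section~\ref{S:example} contains the proof of Theorem~\ref{counter}.

\section{Implications for inverse spectral theory}\label{S:inverse}

The \emph{density of states} of $H$ is the probability measure whose Cauchy transform is
\[
 g\ :=\ \frac1N\sum_{x\in D}G(x,x).
\]

\subsection{The density of states determines the Euler characteristic}

\begin{corollary}\label{hear}
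The density of states alone determines $\sigma$ and $\chi/N$. In particular, for a tree it determines the average degree $2-2\chi/N$.
\end{corollary}

\begin{proof}
Let $\calC'$ be the Riemann surface of the field $\RR(z,g)$. Starting at the image of $\infty_0$ on the side where $z>0$, follow the real locus of $\calC'$ to the first point $p'$ at which $z$ or $g$ is infinite. Call this open arc $\ell'$. It depends only on $g$. Since $z$ and $g$ are finite on $\ell$, the map $\calC\to\calC'$ sends $\ell$ into $\ell'$. It sends $p$, where $g$ is infinite and $z$ is finite, to $p'$. By Theorem~\ref{main}, $z(p')=\sigma$ and $(z-\sigma)g\to\chi/N$ at $p'$.
\end{proof}

\subsection{Random walks on virtually free groups}
Valette \cite{Va} asked what spectral data reveal about a group. If $\Gamma$ has a free subgroup of finite rank $r$ and finite index $N$, its Euler characteristic is $\chi(\Gamma)=(1-r)/N$.

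\begin{corollary}
Let $\mu$ be a symmetric probability measure on an infinite virtually free group $\Gamma$, whose support is finite and generates $\Gamma$. The return probabilities $\mu^{*n}(1)$, $n\geq0$, determine $\chi(\Gamma)$.
\end{corollary}

\begin{proof}
By Kesten's criterion \cite[Section 12]{Wo}, they determine whether $\Gamma$ is amenable, and in that case $r=1$ and $\chi(\Gamma)=0$. Otherwise apply Corollary~\ref{hear} to $X=\Gamma$ and $H(x,y)=\mu(x^{-1}y)$, for which $g=\sum_n\mu^{*n}(1)z^{-n-1}$.
\end{proof}

For instance, two such walks on free groups of different ranks never have the same return probabilities.

\subsection{Rigidity of the Kesten--McKay law}

\begin{corollary}
Let $d\geq3$. If a periodic Jacobi matrix on the $d$-regular tree has the same density of states as the adjacency operator, then it is the adjacency operator.
\end{corollary}

\begin{proof}
We use the notation and the equations \eqref{aomoto} of Section~\ref{S:trees}. Sums and products run over the $N$ vertices and the $dN/2$ edges of $X/F$. Put $\Phi=\prod(1+\xi_{xy})/\prod g_x$, which is positive on $\ell$. Differentiating the first equation of \eqref{aomoto}, summing over $x$, and using the second gives
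\begin{align*}
 Ng\,dz&=\sum_{xy}\bigl(2\,d\xi_{xy}-\xi_{xy}\,d\log(g_xg_y)\bigr)-\sum_xd\log g_x\\
 &=\sum_{xy}\frac{d\xi_{xy}}{1+\xi_{xy}}-\sum_xd\log g_x\ =\ d\log\Phi .
\end{align*}
This is the formula of \cite{BBGSS}. Also $\Phi\sim z^N$ at $\infty_0$. So $\frac1N\log\Phi$ is the pullback of a primitive of $g\,dz$ on $\ell'$ that is determined by $g$. By Theorem~\ref{main}(b), at $p$ we have
\[
 \frac1N\log\Phi-\Bigl(\frac d2-1\Bigr)\log g\ \longrightarrow\
 \frac1N\sum_{xy}\log a_{xy}+\frac{d-2}{2N}\sum_x\log\bigl(N\psi(x)^2\bigr).
\]
The limit depends only on $g$, and it is zero for the adjacency operator. The last sum is at most $0$ by concavity of the logarithm. Hence the geometric mean of the $a_{xy}$ is at least $1$. The second moment of the density of states gives $\sum b_x^2+2\sum a_{xy}^2=dN$. The inequality of arithmetic and geometric means now forces $a\equiv1$ and $b\equiv0$.
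\end{proof}

\section{Equations from a tree decomposition}\label{S:equations}

After adding a constant to $H$ and $z$, we may assume that all entries of $H$ are nonnegative. Then $\Sigma=\|H\|=\limsup_nH^n(x,x)^{1/n}$ for every $x$; see \cite[Section 10]{Wo}. Subscripts denote submatrices. Matrices and vectors indexed by subsets of $X$ are extended by zero when we add them.

Let $T$ be the Cayley tree of $F$ for a free basis. For $t\in F$ define the \emph{bag}
\[
 B_t\ :=\ \{\gamma x\mid x\in D,\ \operatorname{dist}_T(t,\gamma)\leq R\},
\]
where $R\geq1$ is so large that any two adjacent vertices share a bag. Write $B=B_1$. The bags containing a given vertex are indexed by a finite subtree of $T$, and bags at distance greater than $2R$ are disjoint. For an oriented edge $e=(t,t')$ of $T$, with reverse $\bar e$, put
\[
 S_e:=B_t\cap B_{t'},\qquad I_e:=B_{t'}\smallsetminus S_e .
\]
We call the nonempty set $S_e$ a \emph{separator}. Let $X_e$ be the set of vertices all of whose bags lie on the side of $e$ containing $t'$. We write $e\to e'$ if $e'$ starts at $t'$ and $e'\neq\bar e$. Then
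\[
 X=X_e\sqcup S_e\sqcup X_{\bar e},\qquad
 X=B_t\sqcup\bigsqcup_{e\text{ from }t}X_e,\qquad
 X_e=I_e\sqcup\bigsqcup_{e\to e'}X_{e'},
\]
and every edge of $X$ leaving $X_e$ ends in $S_e$.

For $z>\Sigma$ define
\[
 M_e\ :=\ H_{S_e,X_e}\,(z-H_{X_e})^{-1}H_{X_e,S_e}.
\]
Its entries are sums over walks between vertices of $S_e$ with nonempty interior in $X_e$. A walk $x_0,\dots,x_{k+1}$ has weight $z^{-k}\prod_i H(x_i,x_{i+1})$. For a bag or separator $\Lambda$, let $K_\Lambda:=(G_\Lambda)^{-1}$. Taking Schur complements gives
\begin{equation}\label{K}
 K_{B_t}=(z-H)_{B_t}-\sum_{e\text{ from }t}M_e,\qquad
 K_{S_e}=(z-H)_{S_e}-M_e-M_{\bar e}.
\end{equation}
Abbreviate $S=S_e$, $I=I_e$ and $Q=H_{B_{t'}}+\sum_{e\to e'}M_{e'}$. Eliminating first the sets $X_{e'}$ and then $I$ gives
\begin{equation}\label{rec}
 M_e\ =\ \sum_{e\to e'}(M_{e'})_{S}+Q_{S,I}\,(z-Q_I)^{-1}Q_{I,S}.
\end{equation}
By $F$-invariance this is a finite system. It is a variant of Lalley's system \cite{La}, and the algebraicity in the next proposition is known. We include the short proof.

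\begin{proposition}\label{field}
The entries of the $M_e$, the entries of $G_B$, and the set of all Green functions generate the same extension of $\RR(z)$. This extension is finite.
\end{proposition}

\begin{proof}
The right side of \eqref{rec} is rational in $(1/z,M)$ and regular at $(0,0)$. At $1/z=0$ it is linear in $M$, and this linear map is nilpotent because distant separators are disjoint. So the Jacobian of the system with respect to $M$ is invertible at $(0,0)$, and the solution through this point is algebraic over $\RR(z)$.

By \eqref{K}, $G_B$ is rational in $z$ and $M$. For $x\in B$, the column $h=G(\cdot,x)$ satisfies
\begin{equation}\label{extend}
 h_I\ =\ (z-Q_I)^{-1}Q_{I,S}\,h_S
\end{equation}
for each $e$ pointing away from $1$. Hence all Green functions are rational in $z$ and $M$. Conversely, \eqref{K} expresses $M_e-\sum_{e\to e'}M_{e'}$ through $z$ and $G_B$. Iterating this expresses each entry of $M_e$ as a finite sum of such terms.
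\end{proof}

Thus \eqref{K} and \eqref{rec} are identities on $\calC$. They imply
\begin{equation}\label{euler}
 z-H\ =\ \sum_{t}K_{B_t}-\sum_{\{e,\bar e\}}K_{S_e},
\end{equation}
where the sums are finite in each entry. Indeed, the terms $M_e$ cancel. Two equal or adjacent vertices lie together in the bags of a nonempty finite subtree, which has one more vertex than edges. For finite graphs, \eqref{euler} is the classical formula for the concentration matrix of a decomposable Gaussian model \cite[Chapter 5]{Lau}.

Call a point of $\calO$ \emph{positive} if $z$ and all $M_e$ are finite there, the $M_e$ have nonnegative entries, and $K_B$ is positive definite. Let $\calP$ be the set of positive points. The following theorem is proved in Section~\ref{S:positive}.

\begin{theorem}\label{end}
The set $\calP$ is open in $\calO$ and contains the physical arc. Let $\ell$ be its component containing that arc, and let $p$ be the terminal point of $\ell$. Then $\Sigma\leq z<\sigma$ on $\ell$ outside the physical arc. On $\ell\cup\{p\}$ the function $z$ is finite, and every $K_\Lambda$ is a finite irreducible matrix with nonpositive off-diagonal entries. At $p$, every $K_\Lambda$ is positive semidefinite and singular.
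\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Take $\ell$ and $p$ from Theorem~\ref{end}. All estimates refer to points of $\ell$ tending to $p$. By the Perron--Frobenius theorem, the kernel of $K_\Lambda(p)$ is spanned by a positive vector. Let $\lambda_\Lambda$ be the least eigenvalue of $K_\Lambda$, and $w_\Lambda$ its positive unit eigenvector. Then $\lambda_\Lambda\to0$, the vector $w_\Lambda$ has a positive limit, and
\begin{equation}\label{rankone}
 G_\Lambda\ =\ \lambda_\Lambda^{-1}\,w_\Lambda w_\Lambda^{T}+O(1).
\end{equation}
Put $c:=\sum_{x\in D}G(x,x)$ and $\varphi(x):=\sqrt{G(x,x)/c}$. The function $\varphi$ is $F$-invariant and has norm $1$ on $D$. As $D\subset B$, equation \eqref{rankone} shows that $c\to\infty$, that $\varphi$ has a positive limit, and that every $c\lambda_\Lambda$ is bounded above and away from zero. The diagonal of \eqref{rankone} gives
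\[
 \varphi_\Lambda\ =\ (c\lambda_\Lambda)^{-1/2}\,w_\Lambda+O(c^{-1}).
\]
Since $K_\Lambda$ is bounded, it follows that
\begin{equation}\label{three}
 G_\Lambda=c\,\varphi_\Lambda\varphi_\Lambda^T+O(1),\qquad
 K_\Lambda\varphi_\Lambda=O(c^{-1}),\qquad
 \varphi_\Lambda^TK_\Lambda\varphi_\Lambda=c^{-1}+O(c^{-2}).
\end{equation}
The last estimate has the same leading term for every bag and every separator.

By \eqref{euler} and \eqref{three}, $(z-H)\varphi=O(c^{-1})$. The limit of $\varphi$ is therefore a positive invariant eigenfunction, so it equals $\psi$ and $z(p)=\sigma$. As $\sigma$ is simple, $\varphi=\psi+O(c^{-1})$, and consequently
\[
 \sum_{x\in D}\varphi(x)\,\bigl((z-H)\varphi\bigr)(x)\ =\ z-\sigma+O(c^{-2}).
\]
We evaluate the left side with \eqref{euler}. The group $F$ acts freely on $T$, with one orbit of vertices and $r$ orbits of unoriented edges. If $S_1,\dots,S_r$ are separators representing the latter, the left side equals $\varphi_B^TK_B\varphi_B-\sum_{i=1}^r\varphi_{S_i}^TK_{S_i}\varphi_{S_i}$. Hence
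\begin{equation}\label{residue}
 z-\sigma\ =\ \frac{1-r}{c}+O(c^{-2}),
\end{equation}
that is, $c=\chi/(z-\sigma)+O(1)$. With \eqref{three}, this proves (b) along $\ell$ for $x,y$ in a common bag. A meromorphic function that is bounded along an arc ending at $p$ is bounded near $p$, so the estimate holds in a neighbourhood of $p$.

On $\ell$, the matrix $K_B$ is positive definite and irreducible, with nonpositive off-diagonal entries. So $G_B$ is finite with positive entries. In particular, $p$ is the first pole of $c$ on $\calO$, and it does not depend on $R$. Any two vertices share a bag when $R$ is large, so the conclusions hold for all $x,y$. Finally, $z(p)=\sigma\neq\Sigma$, so $\ell$ extends past the end of the physical arc. It turns there because $z\geq\Sigma$ on $\ell$.
\end{proof}

\subsection{The case of trees}\label{S:trees}
Let $X$ be a tree, with degrees $d_x$. Write $b_x=H(x,x)$ and $g_x=G(x,x)$. For adjacent $x,y$ write $a_{xy}=H(x,y)$ and $\xi_{xy}=a_{xy}G(x,y)$. Aomoto's equations \cite{Ao91} read
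\begin{equation}\label{aomoto}
 (z-b_x)\,g_x=1+\sum_{y\sim x}\xi_{xy},\qquad \xi_{xy}(1+\xi_{xy})=a_{xy}^2\,g_xg_y .
\end{equation}
The first is the diagonal of $(z-H)G=1$. The second says that the inverse of $G_{\{x,y\}}$ has off-diagonal entry $-a_{xy}$, which holds because the edge is the only path from $x$ to $y$. Along a geodesic we also have the standard factorization
\begin{equation}\label{product}
 G(x_0,x_k)\ =\ \frac{G(x_0,x_1)\cdots G(x_{k-1},x_k)}{g_{x_1}\cdots g_{x_{k-1}}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Put $\tau=1/c$. Since $\xi_{xy}>0$ on $\ell$, the equations \eqref{aomoto} give
\[
 (z-b_x)\varphi(x)=\frac1{\varphi(x)}\Bigl(\tau\bigl(1-\tfrac{d_x}2\bigr)+\sum_{y\sim x}\sqrt{a_{xy}^2\varphi(x)^2\varphi(y)^2+\tau^2/4}\,\Bigr).
\]
Together with $\sum_{x\in D}\varphi(x)^2=1$, this system is holomorphic near $(\varphi,z,\tau)=(\psi,\sigma,0)$. At $\tau=0$ it is the equation for a unit eigenvector. Its Jacobian in $(\varphi,z)$ is invertible because $\sigma$ is simple. So $\varphi$ and $z$ are holomorphic in $\tau$, and $dz/d\tau=\chi\neq0$ at $\tau=0$ by \eqref{residue}. Hence $g_x$ and $\xi_{xy}$ are meromorphic in $z$ near $p$. By \eqref{product} so is every meromorphic function on $\calC$, which means that $p$ is unramified.
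\end{proof}

\section{The positive arc ends at singular matrices}\label{S:positive}

Theorem~\ref{end} rests on two lemmas. The first bounds positive solutions from below, and the second keeps them away from large $z$. Let $W_e(z)$ be the walk sum defining $M_e$, regarded for every $z>0$ as a matrix with entries in $[0,\infty]$. Note that $z>0$ on $\calP$, by the diagonal of \eqref{K}.

\begin{lemma}\label{lower}
At a positive point, $M_e\geq W_e(z)$ entrywise, and $z\geq\Sigma$.
\end{lemma}

\begin{proof}
The matrix $z-Q_I$ is a principal submatrix of $K_{B_{t'}}$, so it is positive definite. As $Q_I$ is symmetric and nonnegative, its spectral radius is less than $z$. We may therefore expand $(z-Q_I)^{-1}$ in \eqref{rec} as a geometric series. This exhibits $M$ as a fixed point of an order-preserving map $\Theta$ on families of matrices with entries in $[0,\infty]$. Hence $M\geq\Theta^k(0)$ for all $k$. Cutting walks at their visits to $I_e$ shows by induction that $\Theta^k(0)_e$ is the part of $W_e(z)$ coming from walks within the first $k$ generations of bags beyond $e$. Letting $k\to\infty$ proves the first claim.

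Now write $K_B=z-A$. The nonnegative matrix $A$ has spectral radius less than $z$, and $A\geq H_B+\sum_{e\text{ from }1}W_e(z)$. Cutting closed walks at their visits to $B$ gives, for $x\in B$,
\[
 \sum_{n\geq0}H^n(x,x)\,z^{-n-1}\ \leq\ \sum_{k\geq0}A^k(x,x)\,z^{-k-1}\ <\ \infty .
\]
Thus $z\geq\Sigma$.
\end{proof}

\begin{lemma}\label{upper}
A positive point with $z\geq\sigma$ lies on the physical arc.
\end{lemma}

\begin{proof}
Let $q$ be such a point. We work at an arbitrary point of a small neighbourhood of $q$ in $\calO$, where $K_B$ is still positive definite. Fix $x\in B$. Put $h_B=G_B\delta_x$, and extend $h$ to $X$ by applying \eqref{extend} along all edges pointing away from $1$. We show in three steps that $h$ is a column of the resolvent.\smallskip

\noindent{\bf Step 1 (the equation).}
For an outward edge $e$, put $\rho_e=M_eh-\one_{S_e}H(\one_{X_e}h)$. Equations \eqref{rec} and \eqref{extend} give
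\[
 M_eh\ =\ \one_{S_e}\Bigl(H(\one_{I_e}h)+\sum_{e\to e'}M_{e'}h\Bigr),
\]
so that $\rho_e=\one_{S_e}\sum_{e\to e'}\rho_{e'}$. Distant separators are disjoint, so iteration gives $\rho_e=0$. It follows that $(z-H)h$ equals $K_Bh_B$ on $B$ and $(z-Q)h$ on each $I_e$. Therefore $(z-H)h=\delta_x$.\smallskip

\noindent{\bf Step 2 (decay).}
Let $\Lambda_0,\Lambda_1,\dots$ be consecutive bags along an outward path. Start with any vector $h$ on $\Lambda_0$ and extend it by \eqref{extend}. Put $f_k=K_{\Lambda_k}h_{\Lambda_k}$ and $E_k=h_{\Lambda_k}^Tf_k$. For $S=\Lambda_{k-1}\cap\Lambda_k$, the matrix $K_S$ is the Schur complement onto $S$ of both $K_{\Lambda_{k-1}}$ and $K_{\Lambda_k}$. By \eqref{extend}, $f_k$ is supported on $S$. The minimizing property of Schur complements gives
\[
 f_k=K_Sh_S\qquad\text{and}\qquad E_k=h_S^TK_Sh_S\leq E_{k-1}.
\]
Equality holds only if $f_{k-1}$ is supported on $S$, and then $f_{k-1}=f_k$. If $E_{2R+1}=E_0$, then $f_0$ is supported on $\Lambda_0\cap\Lambda_{2R+1}=\emptyset$, and so $h_{\Lambda_0}=0$.

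Thus $2R+1$ steps of the extension form a strict contraction for the norms defined by the $K_{\Lambda_k}$. Up to $F$ there are finitely many such linear maps, and they vary continuously near $q$. So $h$ decays exponentially on $X$, at a rate that is uniform near $q$. Since $T$ grows at most exponentially, there is $s\in[2,\infty)$ with $h\in\ell^s(X)$ throughout a neighbourhood of $q$.\smallskip

\noindent{\bf Step 3 (uniqueness).}
The operator $\psi^{-1}H\psi$ has norm $\Sigma$ on $\ell^2(X,\psi^2)$ and norm $\sigma$ on $\ell^\infty(X)$. By the Riesz--Thorin theorem, its norm on $\ell^s(X,\psi^2)$ is at most $\Sigma^{2/s}\sigma^{1-2/s}<\sigma$. Near $q$ the operator $z-H$ is therefore injective on $\ell^s(X)$. This space contains $\ell^2(X)$, so $h=(z-H)^{-1}\delta_x$.\smallskip

We have shown that at every point near $q$, the pair $(z,G_B)$ takes the same value as at a point of the physical arc. By Proposition~\ref{field}, the map $(z,G_B)$ is injective on $\calC$ outside a finite set. So all but finitely many points near $q$ lie on the physical arc. By continuity, $q$ is the point of that arc over $z(q)$.
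\end{proof}

\begin{proof}[Proof of Theorem~\ref{end}]
On the physical arc, $M_e=W_e(z)$ is finite and $G_B$ is positive definite, so the arc lies in $\calP$. An entry of $M_e$ that counts no walks vanishes identically on $\calC$. Every other entry is strictly positive on $\calP$, by Lemma~\ref{lower}. Hence $\calP$ is open. As $\infty_0\notin\calP$, the component $\ell$ is an open arc starting at $\infty_0$, and its terminal point $p$ is not positive.

By Lemmas~\ref{lower} and~\ref{upper}, $\Sigma\leq z<\sigma$ on $\ell$ outside the physical arc. In particular, $z(p)$ is finite. On $\ell$ the positive definite matrix $K_B$ has diagonal entries at most $z$, so all its entries have absolute value at most $z$. By \eqref{K} and nonnegativity, the entries of the $M_e$ are at most $z$. Passing to the limit, $M_e(p)$ is finite, it satisfies $M_e(p)\geq W_e(z(p))$, and every $K_\Lambda(p)$ is positive semidefinite.

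On $\ell\cup\{p\}$, the off-diagonal entries of $K_\Lambda$ are nonpositive by \eqref{K}. The entry at $(x,y)$ is negative whenever $x$ and $y$ are adjacent or are joined by a walk with interior outside $\Lambda$. Since $X$ is connected, $K_\Lambda$ is irreducible.

The point $p$ meets every requirement of positivity except possibly definiteness. So $K_B(p)$ is singular. Its kernel is spanned by a positive vector, and hence all diagonal entries of $G_B$ tend to infinity at $p$. The same then holds for every $G_\Lambda$, so every $K_\Lambda(p)$ is singular.
\end{proof}

\section{A branch point between $\Sigma$ and $\sigma$}\label{S:example}

We turn to the operator of Theorem~\ref{counter}. At $\varepsilon=0$ it is a direct sum of operators on $4$-regular trees. Those over $u$ have the higher spectral edge, $7+2\sqrt3>6\sqrt3$, but the lower Perron eigenvalue, $11<12$. This reversal produces the extra turn.

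\subsection{The equations}
On invariant functions $H$ is the matrix $\bigl(\begin{smallmatrix}11&\varepsilon\\ \varepsilon&12\end{smallmatrix}\bigr)$. So $\sigma>12$, and $\sigma\to12$ as $\varepsilon\to0$. Let $\xi$ be the variable of the edge $uv$ in \eqref{aomoto}. The two loops at a vertex have equal variables, because on the physical arc both are the positive root of one quadratic equation. Write these variables as $\alpha g_u$ and $3\beta g_v$. The equations for the loops give
\[
 g_u=\frac{\alpha}{1-\alpha^2},\qquad g_v=\frac{\beta}{3(1-\beta^2)} .
\]
With $f(\alpha):=7+1/\alpha+3\alpha$, the remaining equations are
\begin{equation}\label{example}
 z=f(\alpha)+\frac{\xi}{g_u},\qquad z=\frac3\beta+9\beta+\frac{\xi}{g_v},\qquad \xi(1+\xi)=\varepsilon^2g_ug_v .
\end{equation}
By \eqref{product}, the functions $z,\alpha,\beta,\xi$ generate the function field of $\calC$. On $\ell$ we have $0<\alpha,\beta<1$ and $\xi>0$.

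\subsection{Proof of Theorem~\ref{counter}}
Let $Y$ be the union of the intervals $[0.2,\,0.9]$ and $[1.1,\,1.5]$ with the circle $|\alpha-1|=0.1$. On the intervals $f\geq7+2\sqrt3$. On the circle $|f-11|=|\alpha-1|\,|3-1/\alpha|<0.21$. So $f(Y)$ avoids $[-6\sqrt3,6\sqrt3]$. Near $Y$, the equation $3/\beta+9\beta=f(\alpha)$ therefore has a unique root $\beta_0(\alpha)$ with $|\beta_0|<1/\sqrt3$, and this root is simple.

At $\varepsilon=0$ the system \eqref{example} has the solution $(\xi,z,\beta)=(0,f(\alpha),\beta_0(\alpha))$, with invertible Jacobian in $(\xi,z,\beta)$. For small $\varepsilon$, the implicit function theorem gives a unique nearby solution. It is holomorphic in $\alpha$ on a fixed neighbourhood of $Y$, is real for real $\alpha$, and converges with its derivatives as $\varepsilon\to0$. Near $\alpha=0.2$, where $z$ is near $12.6$, it is the physical solution, because the resolvent depends continuously on $\varepsilon$. So it parametrizes a piece of $\calC$. There $g_u$ and $g_v$ are finite and nonzero, and all Green functions are finite by \eqref{product}. In particular, $[0.2,\,0.9]$ parametrizes a part of $\ell$.

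The only critical point of $f$ on $Y$ is the nondegenerate minimum at $1/\sqrt3$. So $z(\alpha)$ has exactly one critical point on $Y$, a real minimum close to this one. It is the first turning point of $\ell$. Thus $\Sigma\to7+2\sqrt3<10.5$, and the second sheet corresponds to larger $\alpha$.

Let $\alpha$ increase to $0.9$, follow either half of the circle, and continue along the real axis. Then $z$ follows the real axis, except for a detour inside $|z-11|<1/4$. The detour lies in one half plane, since $\operatorname{Im}f(\alpha)/\operatorname{Im}\alpha=3-|\alpha|^{-2}>1$ on the circle and the corresponding quotient for $z(\alpha)$ converges uniformly to this one. As $f(1.1)<12<f(1.5)$, the path reaches $\sigma$, and all Green functions are holomorphic in $z$ there. This proves (b).

For (a), consider a point of $\ell$ with $z\leq11.5$. By \eqref{example}, $3/\beta+9\beta\leq11.5$. This forces $\beta<0.92$ and so $g_v<2$. Since $\xi/g_u\leq\varepsilon^2g_v$, we obtain
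\begin{equation}\label{close}
 f(\alpha)\ \leq\ z\ \leq\ f(\alpha)+2\varepsilon^2 .
\end{equation}
After its first turn, $\ell$ rises to the point with $\alpha=0.9$, where $z\geq f(0.9)>10.8$. Follow $\ell$ from there. We have $f\leq11$ on $[0.6,\,1]$. By \eqref{close} and continuity, $z<11.1$ for as long as $\alpha\geq0.6$. But $z$ tends to $\sigma>12$, so $\alpha$ must return to $0.6$. At the first such point, $z\leq f(0.6)+2\varepsilon^2<10.5$. Hence $\ell$ turns in between, and its second turning point satisfies $10.8<z<11.1$.\qed

\end{document}
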